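\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Typ}{\mathscr T}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Gl}{\operatorname{Gl}}

\title[Projectivity and universality in $\beta G$]{Projectivity and universality of locally compact invariant subspaces of $\beta G$}
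\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable infinite group. We prove that every minimal closed invariant subset of an open invariant subset of $\beta G$ is a universal minimal locally compact $G$-space, so that these spaces are classified by their type. This answers a question of Matui and R\o rdam. More generally, a separable locally compact $G$-space embeds into $\beta G$ if and only if it is projective.

As an application, we show that the minimal spaces in question fall into continuum many isomorphism classes, but into only three homeomorphism classes.
\end{abstract}

\maketitle

\section{Introduction}

\noindent By a theorem of Ellis, \cite{Ellis}, the minimal closed invariant subsets of $\beta G$ are mutually isomorphic, and each of them maps onto every minimal compact $G$-space. Matui and R\o rdam, \cite{MR}, took up the corresponding problem for locally compact spaces and proper maps. Here $\beta G$ is replaced by its open invariant subsets $X_A=\bigcup_{g\in G} \overline{gA}$, for $A \subseteq G$, which had been used by Kellerhals, Monod and R\o rdam in \cite{KMR}. Each minimal locally compact $G$-space has a \emph{type}, which is an equivalence class of subsets of $G$, and the space is \emph{universal} if it maps properly onto all minimal spaces of that type.

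The universality and uniqueness theorems of \cite{MR} concern sets $A$ of \emph{minimal type}, that is, sets which represent the type of some minimal space. For such $A$, the minimal closed invariant subsets of $X_A$ are universal, and they are mutually isomorphic by an argument adapted from Gutman and Li, \cite{GL}. This hypothesis on $A$ is restrictive; for instance, it fails for $\N \subseteq \Z$. Matui and R\o rdam asked, for countable infinite groups, if universality holds for arbitrary $A$, and which types then occur in $X_A$, see \cite[Questions 9.16 and 9.17]{MR}. Actions on the non-compact Cantor set with additional properties have since been constructed by Danilenko, \cite{Dan}, and by Elek, \cite{Elek}, but we know of no later work on these two questions.

Our main result removes the hypothesis: \emph{for every countable infinite group $G$ and every non-empty subset $A$ of $G$, each minimal closed invariant subset of $X_A$ is universal, and two such spaces are isomorphic if and only if they have the same type} (Theorem~\ref{thm:universal}).

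The underlying reason involves neither minimality nor co-compactness. Call a locally compact $G$-space \emph{projective} if every proper $G$-map onto it has an equivariant continuous section. We show that the separable projective $G$-spaces are precisely the separable locally compact invariant subspaces of $\beta G$ (Theorem~\ref{thm:embed}). This is an equivariant counterpart of Gleason's description, \cite{Gleason}, of the projective compact spaces. In particular, every orbit closure in $\beta G$ is isomorphic to the orbit closure of an idempotent (Corollary~\ref{cor:idempotent}). In fact, we prove projectivity for all free separable locally compact invariant subspaces of $\beta X \setminus X$, where $X$ is any $\sigma$-compact locally compact $G$-space (Theorem~\ref{thm:corona}).

When $A$ is of minimal type, the maps required for universality can be defined on all of $X_A$. This is impossible otherwise, because proper surjections preserve the type. We construct instead a map that is equivariant only along the columns of a nested sequence of towers, and hence becomes equivariant in the limit. Nested towers are an old device. Ours are related to the generic hyperfiniteness theorem of Sullivan, Weiss and Wright, \cite{SWW}, to the blueprints of Gao, Jackson and Seward, \cite{GJS}, and to Zelenyuk's method of local homomorphisms, see \cite[Chapter 7]{HS}.

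The second question is treated in Section~\ref{sec:types}. The isomorphism classes of minimal subsets of $X_A$ correspond to the types of the repetitive limits of right translates of $A$, and we determine which sets of types arise in this way. Each $G$ has continuum many minimal types, and they can all occur in the same space $X_A$. Topologically, there is much less variety. Glasner, Tsankov, Weiss and Zucker, \cite{GTWZ}, building on work of Balcar and B\l aszczyk, \cite{BB}, identified Ellis' space with the Gleason cover $\Gl(2^{\fc})$ of the Cantor cube of weight continuum. We show in Section~\ref{sec:space} that each non-compact universal minimal $G$-space is homeomorphic to $\N$ or to $\N \times \Gl(2^{\fc})$.

We do not know if the main result extends to uncountable groups; see Section~\ref{sec:last}.

\section{Preliminaries} \label{sec:prelim}

\noindent Unless otherwise stated, $G$ is a countable infinite group with neutral element $e$. All spaces are Hausdorff, minimal spaces are non-empty, and a \emph{$G$-map} is a continuous equivariant map. Proper maps between locally compact spaces are closed, so a proper $G$-map between minimal spaces is surjective. We write $Y^+ = Y \cup \{\infty\}$ for the one-point compactification of $Y$, where $\infty$ is isolated if $Y$ is compact, and we put $\fc = 2^{\aleph_0}$.

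We first recall some terminology from \cite{MR}. For a non-empty set $A \subseteq G$, let $K_A$ be its closure in $\beta G$ and put $X_A = G.K_A$. The set $K_A$ is compact-open, and $G$ acts freely on $\beta G$. For non-empty sets $A,B \subseteq G$, write $A \propto B$ if $A \subseteq FB$ for some finite $F \subseteq G$, and write $A \approx B$ if $A \propto B \propto A$. Write $B \precsim A$ if some sequence of right translates of $A$ converges pointwise to a set $B' \approx B$. This is a pre-order. The associated equivalence relation is denoted by $\sim$, and the class of $A$ by $\langle A \rangle$.

A locally compact $G$-space $Y$ is \emph{co-compact} if $Y = G.K^{\mathrm o}$ for some compact set $K$. All minimal spaces and all the spaces $X_A$ are co-compact. For $V \subseteq Y$ and $y \in Y$, put
$$O(V,y) = \{g \in G \mid g.y \in V\}.$$
If $K$ is as above and $G.y$ is dense, then the \emph{type} of $Y$ is $\Typ(G,Y) = \langle O(K,y)\rangle$. It is independent of $K$ and $y$ by \cite[Proposition 3.11 and Theorem 9.7]{MR}. The types of minimal spaces are called \emph{minimal types}. A minimal locally compact $G$-space $Z$ is \emph{universal} if it admits a proper $G$-map onto each minimal locally compact $G$-space of type $\Typ(G,Z)$.

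The four statements below are, in order, Proposition 2.2, Theorem 5.2, Corollary 9.15 and Proposition 9.10 of \cite{MR}.

\begin{proposition}[Matui--R\o rdam] \label{prop:MR} \mbox{}
\begin{enumerate}
\item Every non-empty closed invariant subset of a co-compact $G$-space contains a minimal closed invariant subset.
\item If $Y = G.K^{\mathrm o}$ with $K$ compact, if $G.y$ is dense in $Y$, and if $A = O(K,y)$, then there is a proper surjective $G$-map $X_A \to Y$.
\item Two minimal locally compact $G$-spaces have the same type if and only if some minimal locally compact $G$-space admits proper $G$-maps onto both.
\item The minimal types are the $\precsim$-minimal classes of non-empty subsets of $G$.
\end{enumerate}
\end{proposition}

\begin{definition} \label{def:proj}
A locally compact $G$-space $Z$ is \emph{projective} if for every locally compact $G$-space $W$ and every proper surjective $G$-map $\pi \colon W \to Z$ there is a $G$-map $s \colon Z \to W$ with $\pi \circ s = \mathrm{id}_Z$.
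\end{definition}

\noindent We call $s$ a \emph{section} of $\pi$. It is automatically a homeomorphism onto a closed subset of $W$. The space $\beta G$ is projective, since any choice of $s(e) \in \pi^{-1}(e)$ determines a section.

\begin{lemma} \label{lm:open}
An open invariant subset $Z$ of a compact projective $G$-space $P$ is projective.
\end{lemma}

\begin{proof} Let $\pi \colon W \to Z$ be a proper surjective $G$-map, and put
$$\widetilde W = \{(\pi(w),w) \mid w \in W\} \cup \big((P \setminus Z) \times \{\infty\}\big) \subseteq P \times W^+.$$
If $w_\alpha \to \infty$, then $\pi(w_\alpha)$ has no limit in $Z$, because $\pi$ is proper. Hence $\widetilde W$ is closed. It is also invariant, and it projects onto $P$. A section of $\widetilde W \to P$ restricts to a section of $\pi$.
\end{proof}

\noindent A space is \emph{extremally disconnected} if closures of open sets are open, or, equivalently, if interiors of closed sets are closed. The next lemma is classical.

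\begin{lemma} \label{lm:F}
Let $X$ be a $\sigma$-compact locally compact space, let $S$ be a countable subspace of $\beta X \setminus X$, and let $Z$ be its closure. Then $Z$ is extremally disconnected, and each continuous map from $S$ to a compact space extends continuously to $Z$.
\end{lemma}

\begin{proof} The compact space $\beta X \setminus X$ is an $F$-space, \cite[14.27]{GJ}, and each bounded continuous function on a countable subspace of an $F$-space extends continuously to the whole space, \cite[14N]{GJ}. Thus $Z = \beta S$, which is the second claim. If $V \subseteq Z$ is open, then the indicator function of $S \cap V$ is continuous on $(S \cap V) \cup (S \setminus \overline V)$. A continuous extension of it to $Z$ must be the indicator function of $\overline V$, so $\overline V$ is open.
\end{proof}

\section{Nested towers along a countable invariant set} \label{sec:towers}

\noindent The towers constructed here are only required to exhaust a given countable set. For this reason they exist without any amenability assumption on the group or on the action.

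\begin{lemma} \label{lm:towers}
Let $Z$ be a totally disconnected locally compact $G$-space, let $S \subseteq Z$ be a non-empty countable invariant set on which $G$ acts freely, and let $U_1,U_2,\dots$ be clopen subsets of $Z$. There are finite sets $S_1 \subseteq S_2 \subseteq \cdots$ with union $S$, and compact-open neighbourhoods $D_k(p)$ of the points $p \in S_k$, such that the following hold, where $D_k = \bigcup_{p \in S_k} D_k(p)$.
\begin{enumerate}
\item For each $k$, the sets $D_k(p)$ are pairwise disjoint, and $D_k(g.p) = g.D_k(p)$ whenever $p, g.p \in S_k$.
\item Each of the sets $U_1, \dots, U_k$, and each $D_j(q)$ with $j<k$, either contains $D_k(p)$ or is disjoint from it.
\item If $j \le k$, if $q,g.q \in S_j$, and if $p \in S_k \cap D_j(q)$, then $g.p \in S_k$.
\item Let $j \le k$, let $q, g.q \in S_j$, and let $x \in D_j(q)$. Then $x \in D_k$ if and only if $g.x \in D_k$. If $x \in D_k(p)$, then $p \in D_j(q)$, $g.p \in S_k$ and $g.x \in D_k(g.p)$.
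\end{enumerate}
\end{lemma}

\begin{proof} Note first that (iv) follows from the other conditions. Indeed, if $x \in D_j(q) \cap D_k(p)$, then $p \in D_j(q)$ by (i) or (ii), so $g.p \in S_k$ by (iii), and $g.x \in D_k(g.p)$ by (i). The same argument applies to $g.x \in D_j(g.q)$ and $g^{-1}$.

Enumerate $S = \{p_1,p_2,\dots\}$, put $S_0 = \emptyset$, and suppose that the construction has been carried out for all indices less than $k$. For $j<k$ and $x \in D_j(q)$, call the finite set
$$\{g.x \mid g \in G, \; g.q \in S_j\}$$
the \emph{$j$-column} of $x$. The $j$-columns partition $D_j$ by (i). By (iv), if $j \le i<k$, then a $j$-column which meets an $i$-column is contained in it.

For $x \in S$, let $C(x)$ be the $i$-column of $x$, where $i<k$ is the largest index with $x \in D_i$, and let $C(x) = \{x\}$ if there is no such index. Suppose that a $j$-column meets $C(x)$. If $i$ were undefined or less than $j$, then this column would contain $x$, contrary to the choice of $i$. Hence $j \le i$, and the column is contained in $C(x)$. It follows that the finite set
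$$S_k = \bigcup \big\{ C(x) \mid x \in S_{k-1} \cup \{p_k\} \big\}$$
contains each column that it meets. This is (iii) for $j<k$.

Choose pairwise disjoint compact-open neighbourhoods $V(p)$ of the points $p \in S_k$, so small that they satisfy (ii), and put
\begin{equation} \label{eq:sym}
D_k(p) = \bigcap \{ g^{-1}.V(g.p) \mid g \in G, \; g.p \in S_k\}.
\end{equation}
The intersection is finite, as $G$ acts freely on $S$. These sets satisfy (i) and (ii), and (iii) for $j=k$ follows from (i).
\end{proof}

\section{Projective subspaces of Stone--\v Cech remainders} \label{sec:proj}

\noindent In the first three results of this section we fix a $\sigma$-compact locally compact $G$-space $X$ and a non-empty countable invariant set $S \subseteq \beta X \setminus X$ on which $G$ acts freely. Let $Z$ be the closure of $S$. Write $S_d$ for the set $S$ with the discrete topology, and let $r \colon \beta S_d \to Z$ be the $G$-map extending the inclusion. We show first that $r$ has a section as far as countably many clopen sets can tell.

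\begin{proposition} \label{prop:approx}
For any clopen subsets $U_1,U_2,\dots$ of $Z$ there is a $G$-map $s \colon Z \to \beta S_d$ such that $(r \circ s)^{-1}(U_i) = U_i$ for all $i$.
\end{proposition}

\begin{proof} The space $Z$ is totally disconnected by Lemma~\ref{lm:F}. Let $S_k$ and $D_k(p) \subseteq Z$ be as in Lemma~\ref{lm:towers}, and choose compact sets $L_1 \subseteq L_2 \subseteq \cdots$ in $X$ whose interiors cover $X$.

\emph{Extending the towers to $\beta X$.} We choose continuous functions $h_{k,p} \colon \beta X \to [0,1]$, for $p \in S_k$, with closed supports $N_k(p)$, such that:
\begin{itemize}
\item[(a)] $h_{k,p} = 1$ on a neighbourhood of $D_k(p)$, while $N_k(p) \cap Z = D_k(p)$ and $N_k(p) \cap L_k = \emptyset$.
\item[(b)] For each $k$, the sets $N_k(p)$ are pairwise disjoint, and $h_{k,g.p}(g.x) = h_{k,p}(x)$ whenever $p,g.p \in S_k$.
\item[(c)] If $j<k$, then $h_{j,q}$ is constant on $N_k(p)$, with value $1$ if $p \in D_j(q)$ and with value $0$ otherwise.
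\end{itemize}
Suppose this has been done for all indices less than $k$. By (a) and Lemma~\ref{lm:towers}~(ii), each $h_{j,q}$ with $j<k$ takes the value prescribed in (c) on a neighbourhood of $D_k(p)$. Choose pairwise disjoint open sets $V(p) \subseteq \beta X \setminus L_k$ inside these neighbourhoods, with $V(p) \cap Z = D_k(p)$. Intersecting translates as in \eqref{eq:sym}, we may assume that $V(g.p) = g.V(p)$ when $p,g.p \in S_k$. For one point $p \in S_k$ in each orbit that meets $S_k$, use Urysohn's lemma to find $h_{k,p}$, supported in $V(p)$ and equal to $1$ near $D_k(p)$. Define the remaining functions by the formula in (b). This completes the induction.

By (a), the family of all the sets $N_k(p) \cap X$ is locally finite in $X$. Hence the sets
$$B_t = X \cap \bigcup_{k \ge 1} \bigcup_{p \in S_k} h_{k,p}^{-1}(t), \qquad 0<t<1,$$
are closed in $X$. By (b) and (c), at each point at most one of the functions $h_{k,p}$ takes a value in $(0,1)$, so the sets $B_t$ are pairwise disjoint. As $X$ is normal, their closures in $\beta X$ are also pairwise disjoint. Since $S$ is countable, we can fix $t$ such that the open set $R = \beta X \setminus \overline{B_t}$ contains $S$. Put
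$$H_k(p) = \{x \in \beta X \mid h_{k,p}(x) > t\}.$$

\emph{Construction of $s$.} Each $x \in X$ lies in only finitely many of the sets $H_k(p)$, and in at most one for each $k$. Define $f \colon X \to S_d$ by $f(x) = p$, where $x \in H_k(p)$ and $k$ is as large as possible. If $x$ lies in none of these sets, let $f(x)$ be some fixed point of $S$, chosen once and for all. Then $f$ is locally constant on $X \setminus B_t = X \cap R$.

The restriction of $f$ to $X \cap R$ extends to a continuous map $\bar f \colon R \to \beta S_d$. Indeed, let $N \subseteq R$ be compact. As $X$ is normal, the closure of $N \cap X$ in $\beta X$ is $\beta(N \cap X)$, and it contains the interior of $N$. Thus $f$ extends continuously to the interior of $N$, and these extensions agree on overlaps because $X$ is dense. By Lemma~\ref{lm:F}, the restriction of $\bar f$ to $S$ extends to a continuous map $s \colon Z \to \beta S_d$.

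\emph{Properties of $s$.} We claim that if $q,g.q \in S_j$, then
\begin{equation} \label{eq:f}
f(x) \in D_j(q) \quad \text{and} \quad f(g.x) = g.f(x) \qquad \text{for all } x \in X \cap H_j(q).
\end{equation}
Suppose that such an $x$ belongs to $H_k(p)$, where $k \ge j$. Then $p \in D_j(q)$, by (b) if $k=j$ and by (c) if $k>j$. Hence $g.p \in S_k$ by Lemma~\ref{lm:towers}~(iii), and $g.x \in H_k(g.p)$ by (b). The same argument applies to $g.x \in H_j(g.q)$ and $g^{-1}$. The largest index $k$ is therefore the same for $x$ and for $g.x$, and \eqref{eq:f} follows.

Let $q \in S$, $g \in G$ and $i \in \N$. Choose $j \ge i$ with $q,g.q \in S_j$, and let $x \in X$ tend to $q$ in \eqref{eq:f}. Since $\bar f$ is continuous at $q$ and at $g.q$, we get
$$r(s(q)) \in D_j(q), \qquad s(g.q) = g.s(q).$$
By Lemma~\ref{lm:towers}~(ii), the first relation gives $1_{U_i}(r(s(q))) = 1_{U_i}(q)$. This identity and the equivariance of $s$ extend from $S$ to $Z$ by continuity.
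\end{proof}

\begin{lemma} \label{lm:metrizable}
Let $Q$ be a compact metrizable $G$-space, and let $W \subseteq Z \times Q$ be a closed invariant set that projects onto $Z$. Then $W$ contains the graph of a $G$-map $Z \to Q$.
\end{lemma}

\begin{proof} Let $\cV$ be a countable $G$-invariant basis for the topology of $Q$. For $V \in \cV$, let $C_V$ be the projection to $Z$ of the compact set $W \cap (Z \times \overline V)$, and let $U_V$ be the interior of $C_V$. It is clopen by Lemma~\ref{lm:F}. The set
$$W_1 = \{(z,w) \in Z \times Q \mid z \in U_V \text{ for all } V \in \cV \text{ with } w \in V\}$$
is closed and invariant. If $(z,w) \notin W$, then $z \notin C_V$ for some $V \in \cV$ containing $w$. Hence $W_1 \subseteq W$.

Moreover, $W_1$ projects onto $Z$. Otherwise, by compactness, there would be $z \in Z$ and a cover $V_1, \dots, V_m \in \cV$ of $Q$ with $z \notin \bigcup_i U_{V_i}$. But the finitely many closed sets $C_{V_i}$ cover $Z$, so the union of their interiors is dense. This union is also closed, and hence it is all of $Z$.

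Since $G$ acts freely on $S$, we can choose an equivariant map $\omega \colon S_d \to Q$ with $(p,\omega(p)) \in W_1$ for all $p \in S$. Its extension to $\beta S_d$ satisfies $(r(y), \omega(y)) \in W_1$ for all $y$. Let $s$ be the map given by Proposition~\ref{prop:approx} for the family $\{U_V\}_{V \in \cV}$. For each $z \in Z$ we have $(r(s(z)), \omega(s(z))) \in W_1$, and the points $z$ and $r(s(z))$ belong to the same sets $U_V$. Hence $(z, \omega(s(z))) \in W_1$, and $\omega \circ s$ is the desired map.
\end{proof}

\begin{proposition} \label{prop:closure}
The $G$-space $Z$ is projective.
\end{proposition}

\begin{proof} Let $\pi \colon W \to Z$ be a proper surjective $G$-map. Then $W$ is compact. By Zorn's lemma there is a set $W_0$ which is minimal among the closed invariant subsets of $W$ that map onto $Z$. It suffices to show that $\pi$ is injective on $W_0$.

Let $c \colon W_0 \to [0,1]$ be continuous. Equip $Q = [0,1]^G$ with the action $(h.\xi)(g) = \xi(gh)$, and consider the $G$-map
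$$\Psi \colon W_0 \to Z \times Q, \qquad \Psi(w) = \big(\pi(w), (c(g.w))_{g \in G}\big).$$
By Lemma~\ref{lm:metrizable}, its image contains the graph of a $G$-map $\psi \colon Z \to Q$. The preimage of this graph is closed and invariant, and it maps onto $Z$, so it is all of $W_0$. Thus $c(w) = \psi(\pi(w))(e)$ for all $w \in W_0$. Since the functions $c$ separate the points of $W_0$, so does $\pi$.
\end{proof}

\begin{theorem} \label{thm:corona}
Let $G$ be a countable infinite group, let $X$ be a $\sigma$-compact locally compact $G$-space, and let $Z$ be a separable locally compact invariant subspace of $\beta X \setminus X$. Then $Z$ is projective if and only if $G$ acts freely on $Z$.
\end{theorem}

\begin{proof} If the action is free, apply Proposition~\ref{prop:closure} to a countable dense invariant subset of $Z$ to see that $\overline Z$ is projective. Being locally compact, $Z$ is open in $\overline Z$, so it is projective by Lemma~\ref{lm:open}. Conversely, a section of the projection $Z \times \beta G \to Z$ yields a $G$-map from $Z$ to the free $G$-space $\beta G$, which forces $Z$ to be free.
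\end{proof}

\begin{theorem} \label{thm:embed}
Let $G$ be a countable infinite group. A separable locally compact $G$-space $Z$ is projective if and only if it is isomorphic to an invariant subspace of $\beta G$.
\end{theorem}

\begin{proof} Suppose that $Z \subseteq \beta G$. If $Z \cap G = \emptyset$, use Theorem~\ref{thm:corona} with $X=G$. Otherwise $Z$ contains $G$, so it is open in $\overline Z = \beta G$, and Lemma~\ref{lm:open} applies.

Suppose that $Z$ is projective, and let $\{z_i\}_{i \in \N}$ be dense in $Z$. The map $(g,i) \mapsto g.z_i$ extends to a $G$-map $\varphi \colon \beta(G \times \N) \to Z^+$, which restricts to a proper surjection $\varphi^{-1}(Z) \to Z$. A section embeds $Z$ into $\beta(G \times \N)$.

It remains to embed $\beta(G \times \N)$ into $\beta G$. Choose finite sets $F_n$ containing $e$ and increasing to $G$, and elements $c_n \in G$ such that the sets $F_nc_n$ are pairwise disjoint. Partition $\N$ into infinite sets $I_1, I_2, \dots$, and let $p_i$ be a free ultrafilter containing $\{c_n \mid n \in I_i\}$. The ultrafilter $g.p_i$ contains $\{gc_n \mid n \in I_i, \; g \in F_n\}$, and these sets are pairwise disjoint. Thus $(g,i) \mapsto g.p_i$ carries disjoint sets to sets with disjoint closures, and so its extension to $\beta(G \times \N)$ is injective.
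\end{proof}

\noindent The semigroup structure on $\beta G$ is given by $xp = \rho_p(x)$, where $\rho_p \colon \beta G \to \beta G$ is the $G$-map with $\rho_p(e)=p$. In particular, $(\beta G)p = \overline{G.p}$.

\begin{corollary} \label{cor:idempotent}
For each $p \in \beta G$ there is an idempotent $u \in \beta G$ such that $up=p$ and such that $\rho_p$ restricts to an isomorphism $(\beta G)u \to (\beta G)p$.
\end{corollary}

\begin{proof} By Theorem~\ref{thm:embed}, $\rho_p \colon \beta G \to \overline{G.p}$ has a section $s$. Put $u = s(p)$. Then $up=p$, and the image of $s$ is $\overline{G.u}$. Moreover, $s \circ \rho_p = \rho_u$, so $uu = s(up) = u$.
\end{proof}

\section{Universality of the minimal subsets of $X_A$} \label{sec:universal}

\noindent We can now answer \cite[Question 9.16]{MR}, which asks whether (i) implies (v) below. The proof does not use the uniqueness theorem \cite[Theorem 6.7]{MR}, but recovers it.

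\begin{theorem} \label{thm:universal}
Let $G$ be a countable infinite group. The following conditions on a minimal locally compact $G$-space $Z$ are equivalent:
\begin{enumerate}
\item $Z$ is isomorphic to a minimal closed invariant subset of $X_A$ for some non-empty set $A \subseteq G$.
\item $Z$ is isomorphic to an invariant subspace of $\beta G$.
\item $Z$ is projective.
\item Every proper $G$-map from a minimal locally compact $G$-space to $Z$ is an isomorphism.
\item $Z$ is universal.
\end{enumerate}
Two spaces satisfying these conditions are isomorphic if and only if they have the same type.
\end{theorem}

\begin{proof} (i) $\Rightarrow$ (ii) is trivial, and (ii) $\Rightarrow$ (iii) follows from Theorem~\ref{thm:embed}, because each orbit in $Z$ is countable and dense.

(iii) $\Rightarrow$ (iv). Let $\pi \colon W \to Z$ be a proper $G$-map with $W$ minimal. Then $\pi$ is surjective, so it has a section. The image of the section is closed and invariant, and is therefore all of $W$.

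(iv) $\Rightarrow$ (v). Let $Y$ be minimal and of the same type as $Z$. By Proposition~\ref{prop:MR}~(iii) there are a minimal space $W$ and proper $G$-maps $\pi \colon W \to Z$ and $\varphi \colon W \to Y$. By (iv), $\pi$ is an isomorphism, and $\varphi \circ \pi^{-1}$ is a proper $G$-map of $Z$ onto $Y$. If $Y$ also satisfies (iv), then this map is an isomorphism, which proves the last claim of the theorem.

(v) $\Rightarrow$ (i). By Proposition~\ref{prop:MR}~(i) and (ii), there is a proper $G$-map $Z' \to Z$ for some minimal closed invariant subset $Z'$ of some $X_A$. Then $Z$ and $Z'$ have the same type, so there is a proper $G$-map $Z \to Z'$. It is an isomorphism, since $Z'$ satisfies (iv).
\end{proof}

\noindent Explicitly, let $Z_i$ be a minimal closed invariant subset of $X_{A_i}$ and let $z_i \in Z_i$, for $i=1,2$. Then
$$Z_1 \cong Z_2 \iff O(K_{A_1},z_1) \sim O(K_{A_2},z_2).$$

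The extra generality of Theorem~\ref{thm:corona} is of interest already for compact spaces. These all have type $\langle G \rangle$, and the universal one is Ellis' space, which we denote by $M(G)$.

\begin{corollary} \label{cor:MG} Let $P$ be one of the following compact $G$-spaces:
\begin{enumerate}
\item $\beta X \setminus X$, where $X$ is a $\sigma$-compact locally compact $G$-space;
\item an extremally disconnected compact $G$-space which is topologically transitive but not minimal.
\end{enumerate}
Then each minimal closed invariant subset $Z$ of $P$ on which $G$ acts freely is isomorphic to $M(G)$.
\end{corollary}

\begin{proof} Case (i) follows from Theorems~\ref{thm:corona} and \ref{thm:universal}. In case (ii), choose a non-empty clopen set $V \subseteq P \setminus Z$. Then $X = G.V$ is open, $\sigma$-compact, dense, and disjoint from $Z$. A compact extremally disconnected space is the Stone--\v Cech compactification of each of its dense subspaces, \cite[6M]{GJ}, so $Z \subseteq \beta X \setminus X$, and (i) applies.
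\end{proof}

\section{The types that occur in $X_A$} \label{sec:types}

\noindent For a co-compact $G$-space $Y$, let $\Min(Y)$ be the set of types of its minimal closed invariant subsets. Question 9.17 of \cite{MR} asks for a description of $\Min(X_A)$ in terms of $A$.

Let $\Omega$ be the space of non-empty subsets of $G$, with the topology of pointwise convergence and the action $g.B = Bg^{-1}$. It is locally compact, and it is covered by the translates of the compact-open set $\Omega_e = \{B \in \Omega \mid e \in B\}$. Denote by $\Omega(B)$ the closure in $\Omega$ of the orbit of $B$. Since $O(\Omega_e,B) = B$, the type of $\Omega(B)$ is $\langle B \rangle$. Note also that $B \precsim A$ if and only if $B \approx B'$ for some $B' \in \Omega(A)$.

\begin{definition} A non-empty set $B \subseteq G$ is \emph{repetitive} if
$$B \; \propto \; \{g \in G \mid Bg^{-1} \cap F = B \cap F\}$$
for every finite set $F \subseteq G$.
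\end{definition}

\noindent The usual characterization of minimality by uniform recurrence takes the following form.

\begin{lemma} \label{lm:rep}
The $G$-space $\Omega(B)$ is minimal if and only if $B$ is repetitive.
\end{lemma}

\begin{proof} Put $K = \Omega(B) \cap \Omega_e$. The clopen sets $V_F = \{C \in \Omega(B) \mid C \cap F = B \cap F\}$ form a neighbourhood basis at $B$. For a finite set $E \subseteq G$, the inclusion $B \subseteq E \, O(V_F,B)$ says that $K \cap G.B \subseteq E.V_F$, or, equivalently, that $K \subseteq E.V_F$. By compactness, such a set $E$ exists if and only if $G.V_F = \Omega(B)$. This holds for all $F$ precisely when $B$ belongs to every orbit closure in $\Omega(B)$.
\end{proof}

\noindent The two equalities in the next theorem are close to \cite[Corollary 9.11]{MR}. The passage from types to isomorphism classes rests on Theorem~\ref{thm:universal}.

\begin{theorem} \label{thm:types}
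For each non-empty set $A \subseteq G$, the type induces a bijection from the set of isomorphism classes of minimal closed invariant subsets of $X_A$ onto
\begin{align*}
\Min(X_A) &= \{\langle B \rangle \mid B \in \Omega(A) \text{ is repetitive}\} \\
&= \{\tau \mid \tau \text{ is a minimal type and } \tau \precsim \langle A \rangle\}.
\end{align*}
\end{theorem}

\begin{proof} Bijectivity is contained in Theorem~\ref{thm:universal}. By Proposition~\ref{prop:MR}~(ii) there is a proper surjective $G$-map $X_A \to \Omega(A)$. It carries minimal closed invariant sets onto minimal closed invariant sets, and each of the latter arises in this way by Proposition~\ref{prop:MR}~(i). Hence, by Proposition~\ref{prop:MR}~(iii),
\begin{equation} \label{eq:Min}
\Min(X_A) = \Min(\Omega(A)).
\end{equation}
Together with Lemma~\ref{lm:rep}, this gives the first equality and the inclusion ``$\subseteq$'' in the second. If $\tau \precsim \langle A \rangle$ is a minimal type, then $\tau = \langle B' \rangle$ for some $B' \in \Omega(A)$. The space $\Omega(B')$ contains a repetitive set $B$, and $\langle B \rangle = \tau$ by Proposition~\ref{prop:MR}~(iv).
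\end{proof}

\noindent We show next that the existence of a dense orbit in $\Omega(A)$ places no restriction on the set of types. For the rest of this section, fix a proper right-invariant metric $d$ on $G$, put $|g| = d(g,e)$, and let $E_R = \{g \in G \mid |g| \le R\}$. The ball of radius $R$ about $g$ is then the finite set $E_Rg$.

\begin{theorem} \label{thm:realize}
The sets $\Min(X_A)$, for $\emptyset \ne A \subseteq G$, are precisely the sets $\Min(\cC)$, where $\cC$ is a non-empty closed invariant subset of $\Omega$. They include every non-empty finite set of minimal types, as well as the set of all minimal types.
\end{theorem}

\begin{proof} By \eqref{eq:Min}, the first claim follows if, given $\cC$, we find $A$ such that $\cC \subseteq \Omega(A)$ and every orbit closure in $\Omega(A)$ meets $\cC$.

Choose a sequence $\{B_n\}$ in $\cC \cap \Omega_e$, every tail of which is dense in that set. Define finite subsets of $B_n$ by
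$$P_{n,n+1} = \{e\}, \qquad P_{n,k} = B_n \cap E_kP_{n,k+1}, \quad k=n,n-1,\dots,1,$$
and put $P_n = P_{n,1}$. Then $P_{n,k+1} \subseteq P_{n,k} \subseteq P_n \subseteq E_1 \cdots E_k P_{n,k+1}$ for $k \le n$. Choose $c_n \in G$ such that $d(P_nc_n,P_mc_m) > n$ for all $m<n$, and put $A = \bigcup_n P_nc_n$. If $k \le n$, $b \in P_{n,k+1}$ and $h \in E_k$, then
$$hbc_n \in A \iff hb \in P_n \iff hb \in B_n.$$
Thus $(bc_n).A$ and $b.B_n$ agree on $E_k$. Taking $k=n$ and $b=e$, we see that $\cC \cap \Omega_e \subseteq \Omega(A)$, and hence that $\cC \subseteq \Omega(A)$.

Let $\cC_k$ be the set of those $C \in \Omega_e$ that agree on $E_k$ with some member of $\cC$. These sets are compact and decrease to $\cC \cap \Omega_e$. By the above, $a.A \in E_1 \cdots E_k . \cC_k$ whenever $a \in P_nc_n$ and $n \ge k$, and so for all but finitely many $a \in A$. If $C \in \Omega(A) \cap \Omega_e$ is not in the orbit of $A$, then $C = \lim_i a_i.A$ for some sequence of distinct elements $a_i \in A$. The orbit of $C$ therefore meets every $\cC_k$, and its closure meets $\cC$. As every orbit meets $\Omega_e$, the set $A$ has the required properties.

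By Theorem~\ref{thm:types}, each minimal type is represented by a repetitive set. For the last claim we can therefore take $\cC$ to be a finite union of minimal sets $\Omega(B)$, respectively, $\cC = \Omega$.
\end{proof}

\noindent It is shown in \cite[Corollary 8.4]{MR} that there are at least three minimal types. To count them we use sets of finite products, similar to those in \cite[Remark 7.13]{MR} and in the $(C,F)$-construction, cf.\ \cite{Dan}.

\begin{proposition} \label{prop:count}
Every countable infinite group $G$ has exactly $\fc$ minimal types, and hence exactly $\fc$ universal minimal locally compact $G$-spaces up to isomorphism.
\end{proposition}

\begin{proof} There are at most $\fc$ types. Choose $a_1,a_2,\ldots \in G$ with $|a_m| > 4r_{m-1}+m$, where $r_0=0$ and $r_m = |a_1| + \dots + |a_m|$. For a finite set $\sigma = \{i_1< \dots <i_k\} \subseteq \N$, put $a_\sigma = a_{i_1} \cdots a_{i_k}$. If $m$ is the largest element in the symmetric difference of $\sigma$ and $\sigma'$, then the factors of index greater than $m$ cancel in $a_\sigma a_{\sigma'}^{-1}$, whence
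$$2r_{m-1} + m \; < \; |a_m| - 2r_{m-1} \; \le \; d(a_\sigma,a_{\sigma'}) \; \le \; 2r_m.$$
For $I \subseteq \N$, let $B_I = \{a_\sigma \mid \sigma \subseteq I \text{ finite}\}$. The inequalities above show that
\begin{equation} \label{eq:growth}
|C \cap E_R\,c| = 2^{|I \cap [1,n]|} \qquad \text{when } c \in C \text{ and } 2r_n \le R \le 2r_n+n,
\end{equation}
for $C = B_I$, and hence for all $C \in \Omega(B_I)$. Choose a repetitive set $C_I \in \Omega(B_I)$.

Suppose that $C_I \precsim C_J$. Then $C_I \subseteq E_RC$ for some $C \in \Omega(B_J)$ and some $R$. Pick $b \in C_I$ and $c \in C$ with $d(b,c) \le R$. Each point of $C_I \cap E_{2r_n}b$ is within distance $R$ of $C \cap E_{2r_n+2R}\,c$, so \eqref{eq:growth} gives
$$2^{|I \cap [1,n]|} \le |E_R| \cdot 2^{|J \cap [1,n]|}, \qquad n \ge 2R.$$
Sets $I$ with different asymptotic densities therefore give different minimal types $\langle C_I \rangle$. The last claim follows from Theorems~\ref{thm:universal} and \ref{thm:types}.
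\end{proof}

\noindent By \cite[Theorem 8.6]{MR}, each minimal type other than $\langle G \rangle$ and $\langle \{e\} \rangle$ is realized by a free minimal action on the non-compact locally compact Cantor set. Thus $G$ has continuum many such actions, no two of which are proper factors of a common minimal $G$-space.

\section{The underlying space of a universal minimal $G$-space} \label{sec:space}

\noindent For an infinite cardinal $\kappa$, let $\Gl(2^\kappa)$ be the Stone space of the algebra of regular open subsets of $\{0,1\}^\kappa$. A \emph{$\pi$-base} of a space is a family of non-empty open sets such that each non-empty open set contains one of them, and the \emph{$\pi$-weight} is the least cardinality of a $\pi$-base. Both $\{0,1\}^\kappa$ and $\Gl(2^\kappa)$ have $\pi$-weight $\kappa$. Balcar and B\l aszczyk proved in \cite{BB} that an infinite compact extremally disconnected space on which a countable group acts minimally is homeomorphic to $\Gl(2^\kappa)$ for some $\kappa$. As in the compact case, \cite[Corollary 1.3]{GTWZ}, the problem is thus to compute the $\pi$-weight.

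\begin{lemma} \label{lm:semiopen}
Let $Z$ be a non-discrete minimal closed invariant subset of $X_A$, and let $\Lambda$ be the compact group $(\Z/2\Z)^{\fc}$. There is a continuous surjection $c \colon Z \to \Lambda$ under which the image of each non-empty open set has non-empty interior.
\end{lemma}

\begin{proof} By minimality, $Z$ has no isolated points, so $Z \subseteq \beta G \setminus G$. Fix a compact-open set $K \subseteq Z$ and a point $p \in K$. Apply Lemma~\ref{lm:towers} with $S = G.p$ and with $U_i = K$ for all $i$. Its conclusions survive the passage to a subsequence of the indices. As $p$ is not isolated in $S$, we may therefore assume that $p \in S_1$ and that for each $k$ there is a point $x_k \ne p$ in $S_{k+1} \cap D_k(p)$. Note that $x_k \notin S_k$. The group $\Lambda$ is separable; let $\{\ell_k\}$ be a sequence which lists each element of a countable dense subset infinitely often.

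Define $\lambda \colon S \to \Lambda$ recursively as follows. Put $\lambda=0$ on $S_1$. Given $x \in S_{k+1} \setminus S_k$, let $i \le k$ be the largest index with $x \in D_i$, let $x' \in S_i$ be the point with $x \in D_i(x')$, and put $\lambda(x) = \lambda(x') + \ell_k$. If there is no such index, put $\lambda(x)=0$. In particular, $\lambda(x_k) = \ell_k$. We claim that
\begin{equation} \label{eq:lambda}
\lambda(g.x) - \lambda(x) = \lambda(g.q) - \lambda(q) \qquad \text{if } q,g.q \in S_j \text{ and } x \in S \cap D_j(q).
\end{equation}
If $x \in S_j$, then $x=q$. Suppose that $x \in S_{k+1} \setminus S_k$, where $k \ge j$, and that \eqref{eq:lambda} holds for the points of $S_k$. Lemma~\ref{lm:towers}~(iii), applied to $g$ and to $g^{-1}$, shows that $g.x \in S_{k+1} \setminus S_k$. By Lemma~\ref{lm:towers}~(iv) we have $x' \in D_j(q)$ and $(g.x)' = g.x'$. The left-hand side of \eqref{eq:lambda} is therefore $\lambda(g.x') - \lambda(x')$, and the claim follows by induction.

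By \eqref{eq:lambda}, the function $x \mapsto \lambda(g.x) - \lambda(x)$ is locally constant on $S$. By Lemma~\ref{lm:F} it extends to a continuous map $\sigma_g \colon Z \to \Lambda$. The identity $\sigma_{gh}(z) = \sigma_g(h.z) + \sigma_h(z)$ holds by continuity, so $g.(z,\ell) = (g.z, \ell + \sigma_g(z))$ defines an action on $Z \times \Lambda$. As $Z$ is projective, there is a continuous map $c \colon Z \to \Lambda$ with $c(g.z) = c(z) + \sigma_g(z)$. After adding a constant we have $c(p)=0$, and then $c$ extends $\lambda$.

Let $G$ act on $\Lambda^G$ by $(h.\xi)(g) = \xi(gh)$, and consider the $G$-map
$$\Phi \colon Z \to \Omega \times \Lambda^G, \qquad \Phi(z) = \big(O(K,z), (c(g.z))_{g \in G}\big).$$
It is proper, since $\Phi^{-1}(\Omega_e \times \Lambda^G) = K$. Hence $Y = \Phi(Z)$ is closed and minimal. The group $\Lambda$ acts on $\Omega \times \Lambda^G$ by adding constants to the second coordinate, and this action commutes with that of $G$. If $g.p \in S_k$, then $g.x_k \in D_k(g.p)$, so $g.x_k \in K$ if and only if $g.p \in K$; moreover, $c(g.x_k) = c(g.p) + \ell_k$ by \eqref{eq:lambda}. Thus $\Phi(x_k) \to \Phi(p) + \ell$ along any subsequence on which $\ell_k$ has the constant value $\ell$. It follows that $\Phi(p) + \Lambda \subseteq Y$, and so $Y$ is $\Lambda$-invariant.

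The map $\varepsilon \colon Y \to \Lambda$ given by $\varepsilon(B,\xi) = \xi(e)$ is $\Lambda$-equivariant, and is therefore open and surjective. If $V \subseteq Z$ is non-empty and compact-open, then $Y$ is covered by countably many translates of the compact set $\Phi(V)$, so $\Phi(V)$ has non-empty interior in $Y$ by Baire's theorem. Hence $c = \varepsilon \circ \Phi$ has the desired properties.
\end{proof}

\begin{theorem} \label{thm:space}
Let $G$ be a countable infinite group and let $Z$ be a minimal closed invariant subset of $X_A$ for some non-empty $A \subseteq G$. Then $Z$ is homeomorphic to $\N$ if it is discrete, to $\Gl(2^{\fc})$ if it is compact, and to $\N \times \Gl(2^{\fc})$ otherwise.
\end{theorem}

\begin{proof} A discrete $Z$ is a single free orbit. A non-compact $Z$ is the disjoint union of an infinite sequence of non-empty compact-open sets. So it suffices to show that if $Z$ is non-discrete, then each non-empty compact-open set $K \subseteq Z$ is homeomorphic to $\Gl(2^{\fc})$.

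The space $K$ is infinite, and it is extremally disconnected by Lemma~\ref{lm:F}. For each $g \ne e$, write $K \cap g^{-1}.K$ as a finite union of compact-open sets $V$ with $V \cap g.V = \emptyset$. Each such $V$ gives an involution of $K$, which acts as $g$ on $V$, as $g^{-1}$ on $g.V$, and as the identity elsewhere. These involutions generate a countable group, whose orbits are the dense sets $K \cap G.z$. By \cite{BB}, $K$ is homeomorphic to $\Gl(2^\kappa)$, where $\kappa$ is the $\pi$-weight of $K$.

We have $\kappa \le \fc$, since $K$ is separable and so has at most $\fc$ clopen subsets. The translates of a $\pi$-base of $K$ form a $\pi$-base of $Z$, and the interiors of their images under the map of Lemma~\ref{lm:semiopen} form a $\pi$-base of $\Lambda$. Hence $\kappa \ge \fc$.
\end{proof}

\noindent All three cases occur for every $G$. The first two arise for $A = \{e\}$ and $A=G$, and the third arises for each of the other types provided by Proposition~\ref{prop:count}.

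\section{The role of the countability assumptions} \label{sec:last}

\noindent Separability cannot be omitted from Theorems~\ref{thm:corona} and \ref{thm:embed}, and Corollary~\ref{cor:MG} fails for uncountable groups.

\begin{example} A compact projective $G$-space $Z$ is a retract of $\beta Z_d$, where $Z_d$ is $Z$ with the discrete topology, so it is extremally disconnected. The space $\beta G \setminus G$ is not extremally disconnected, \cite[6R]{GJ}. It is thus a free closed invariant subset of $\beta G$ which is not projective.
\end{example}

\begin{example} \label{ex:uncountable}
Let $\Gamma$ and $V_n$ be the vector spaces over $\Z/2\Z$ with bases $\{0,1\}^{\N}$ and $\{0,1\}^n$, respectively. Truncation of sequences induces linear maps $\theta_n \colon \Gamma \to V_n$, through which $\Gamma$ acts by translations on the countable discrete space $X = \bigsqcup_n V_n$. If $\gamma \ne 0$, then $\theta_n(\gamma) \ne 0$ for all large $n$, so $\gamma$ interchanges the two parts of some partition of a cofinite subset of $X$. Hence $\Gamma$ acts freely on $\beta X \setminus X$.

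Let $Z$ be a minimal closed invariant subset of $\beta X \setminus X$. If $Z$ were universal, then for each homomorphism $\chi \colon \Gamma \to \Z/2\Z$ there would be a continuous map $c \colon Z \to \Z/2\Z$ with $c(\gamma.z) = c(z) + \chi(\gamma)$. This is impossible, since there are $2^{\fc}$ such homomorphisms, while $Z$ has at most $\fc$ clopen subsets.
\end{example}

\noindent The action of $\Gamma$ on $X$ in Example~\ref{ex:uncountable} is not free, and the example does not settle what happens inside $\beta \Gamma$.

\begin{question} Let $\Gamma$ be an uncountable group and let $A$ be a non-empty subset of $\Gamma$. Must the minimal closed invariant subsets of $X_A \subseteq \beta\Gamma$ be projective?
\end{question}

\end{document}
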